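\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathrm{CC}^-}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Noncommutative calculus and the Gauss-Manin connection over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

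\begin{document}
\maketitle

\begin{abstract}
We determine where characteristic zero is needed in the chain level noncommutative Cartan calculus. Universal formulas for the $L_\infty$ action on the negative cyclic complex exist through arity $N$ exactly when $N!$ is invertible. Nevertheless, the flat Gauss-Manin superconnection exists on every smooth affine base over any commutative ring. On a general base of relative dimension $d$ it exists in the derived sense if $d!$ is invertible. For each prime $p$ we give a counterexample in relative dimension $p$.
\end{abstract}

\section{Introduction}

In this paper we find the ground rings over which two constructions of Dolgushev, Tamarkin and Tsygan \cite{DTT} can be carried out. Let $A$ be an algebra over a commutative ring $K$, let $\g_A$ be its DG Lie algebra of Hochschild cochains, and let $\CC(A)=(C_\bullet(A)[[u]],b+uB)$. The following is proved in \cite{DTT} in characteristic zero.

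I. {\bf The Cartan calculus.} The complex $\CC(A)$ is a $K[u]$-linear $L_\infty$ module over $(\g_A[\epsilon,u],\delta+u\frac{\partial}{\partial\epsilon})$, where $|\epsilon|=1$, $|u|=2$ and $\epsilon^2=0$. A cochain $D$ acts by the Lie derivative and $\epsilon D$ by the contraction. The higher components are given by universal formulas.

II. {\bf The superconnection.} Let $\cA$ be a family of algebras on a smooth base $S$, and assume that its underlying module has a connection. Then Getzler's Gauss-Manin connection \cite{G} lifts to a flat superconnection on the periodic cyclic complex. This is deduced from I by a procedure of Barannikov \cite{Bar}.

The first order parts of I and II are defined over $\ZZ$. One would therefore like both statements to hold over every ring, and II to hold in a derived sense even if $\cA$ has no global connection. We show that II does hold over every ring on affine bases. The other statements fail, and we find the exact range in which they are true.

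{\bf Integral version of I.} The whole $L_\infty$ structure can be written in one line:
\[
y+\epsilon x\ \longmapsto\ L^g_{m+y}+u\,\frac{L^g_x}{1-e^{-L^g_x}}\,B_g,\qquad g=e^{-x}.
\]
Here $L^g$ and $B_g$ are the Lie derivative and the cyclic differential, twisted by an automorphism $g$ of the bar construction. Through arity $N$ this formula needs only $1/N!$. Conversely, if $N!$ is not invertible in $K$, then no universal formula works through arity $N$ (Theorem \ref{t:1}). In particular, I holds over $K$ if and only if $K$ is a $\mathbb Q$-algebra.

{\bf Integral version of II: affine bases.} The derivation of II from I thus breaks down over $\ZZ$, but the conclusion survives. For every commutative ring $K$, every smooth $K$-algebra $R$, and every $A_\infty$ algebra over $R$ whose underlying module has a connection, Getzler's operator extends to a flat superconnection on the periodic cyclic complex (Theorem \ref{t:2}). Its $k$-form component has a pole of order at most $k$ in $u$, which is Griffiths transversality. No prime is inverted and the dimension is arbitrary.

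{\bf Integral version of II: general bases.} If the relative dimension is at most $d$ and $d!$ is invertible, a transversal superconnection exists in the derived sense, with no global connection assumed (Theorem \ref{t:3}). This bound is sharp. For every prime $p$ there is a bundle of graded algebras of rank $2p$, on a smooth family of relative dimension $p$ in mixed characteristic, whose negative cyclic complex has no derived superconnection at all. In characteristic $p$ there is a DG algebra with a global flat connection for which Getzler's operator has no flat transversal extension (Theorem \ref{t:4}).

{\bf Earlier work.} The first order Cartan formula is due to Rinehart \cite{Ri} and Getzler \cite{G}. Statement I appears already in \cite{T1}, and our twisted operators are generating series of operators of the kind used there. Tsygan \cite{T2} has since found explicit formulas for the superconnection. He deduces a $p$-adic integrality property which underlies his noncommutative crystalline complex \cite{T3}; in that application the formulas are evaluated on a cochain divisible by $p$. So the existence of explicit formulas in characteristic zero is not new, and neither is the idea of passing from an exponentiated Cartan identity to the additive one.

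Outside characteristic zero, Kaledin \cite{K} constructed the connection to first order. Petrov, Vaintrob and Vologodsky \cite{PVV} studied it in characteristic $p$, and Petrov and Vologodsky \cite{PV} integrated it over the divided power disc in one variable. Antieau \cite{A} obtains it from a filtration on absolute periodic cyclic homology. That filtration does not by itself give a module over the de Rham algebra, and Theorem \ref{t:4} shows that a transversal module structure need not exist. Operations of arity $p$ also govern the $p$-curvature \cite{C,Re}.

Our methods borrow Quillen's description of the cyclic complex through the bar coalgebra \cite{Q} and the paracyclic identities of Getzler and Jones \cite{GJ}. The counterexample approximates a classifying stack, as in \cite{ABM}.

{\bf Concluding remarks.} The converse in Theorem \ref{t:1} concerns universal formulas, whereas Theorem \ref{t:4} assumes no naturality. Both concern $K[u]$-linear structures, and we do not exclude structures that exist only after $u$ is inverted. The superconnection of Theorem \ref{t:2} depends on choices, and we do not claim that it is unique.

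\section{Twisted operators on chains}

\subsection{Cochains}

By an algebra we mean a strictly unital $A_\infty$ algebra. Put $W=A[1]$ and let $e\in W$ be the unit. Let $T=\bigoplus_{n\ge0}W^{\otimes n}$ be the tensor coalgebra, with coproduct written $w\mapsto w_1\otimes w_2$ and with projections $\pr_n$ onto $W^{\otimes n}$. Commutators are graded, and Koszul signs that come from permuting symbols are not displayed.

A cochain is a map $D:T\to W$. We identify it with the coderivation $\widehat D$ that it determines. It is \emph{normalized} if it vanishes on words containing $e$. A cochain $m$ of degree one is \emph{unital} if
\[
m(e,a)=a,\qquad m(a,e)=-(-1)^{|a|}a,
\]
and $m$ vanishes on all other words containing $e$. An algebra structure is a unital $m$ with $m^2=0$ and no component of arity zero. The normalized cochains form the DG Lie algebra $\g_A$, with $\delta=[m,-]$. A degree zero automorphism $g$ of the coalgebra $T$ is \emph{unital} if $g(w'ew'')=g(w')\,e\,g(w'')$.

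We also use these notions over a graded commutative DG ring $(\Lambda,d_\Lambda)$ containing $u$. Then $m$ is a coderivation over $d_\Lambda$: its unary component satisfies the Leibniz rule, and the others are $\Lambda$-multilinear. All operators below are polynomial in $u$, so we may complete in $u$ at the end.

\subsection{Chains}

Up to a shift by one, $C_\bullet(A)$ is the quotient of $W\otimes T$ by the degenerate chains $W\otimes TeT$. Define
\begin{align*}
L^g_D(a\otimes w)&=D\big(g(w_3)\,a\,w_1\big)\otimes w_2+a\otimes\widehat D(w),\\
B_g(a\otimes w)&=e\otimes g(w_2)\,a\,w_1,\\
g_*(a\otimes w)&=\pr_1g\big(g(w_3)\,a\,w_1\big)\otimes g(w_2).
\end{align*}
For $g=1$ these give the usual $L_D$, $b=L_m$ and $B$. If $D$ is unary, then $L_D^g=L_D$.

\begin{lemma}\label{l:1}
Let $m$ be a unital cochain, not necessarily of square zero, and let $x$ be a normalized cochain. Let $g$ be a unital automorphism commuting with both. Then on normalized chains
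\begin{gather*}
(L^g_m)^2=L^g_{m^2},\qquad [L^g_m,L^g_x]=L^g_{[m,x]},\\
[L^g_m,B_g]=1-g_*,\qquad [L^g_x,B_g]=0,\qquad B_g^2=0.
\end{gather*}
If $g=e^{-x}$ with $x$ nilpotent, then $g_*=e^{-L^g_x}$.
\end{lemma}

\pf Regard $T\otimes W\otimes T$ as the space of words with one marked letter. It is the part linear in $\varepsilon$ of the tensor coalgebra of $W\oplus W\varepsilon$, where $\varepsilon^2=0$. Coderivations and automorphisms of $T$ act on it by multilinear extension. This action respects compositions, the left and right coactions $\Delta_l,\Delta_r$ of $T$, and the map to $T$ that forgets the mark.

The map $a\otimes w\mapsto g(w_2)\otimes a\otimes w_1$ identifies $W\otimes T$ with the subspace on which
\[
\Delta_l=(g\otimes1)\circ\mathrm{flip}\circ\Delta_r ;
\]
the inverse is $\pr_0\otimes1\otimes1$. Every coderivation $D$ commuting with $g$ preserves this subspace, and so does $g$. The induced operators are $L_D^g$ and $g_*$. This proves the first line and the last assertion. It also shows that $N_g(a\otimes w)=g(w_2)aw_1$ intertwines $L^g_D$ with $\widehat D$.

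Write $B_g=sN_g$, where $s(w)=e\otimes w$. Since $x$ is normalized, $s$ intertwines $\widehat x$ with $L_x^g$, so $[L_x^g,B_g]=0$. Since $m$ is unital,
\[
(L_m^gs+s\widehat m)(w)=\pr_1(w_1)\otimes w_2-\pr_1g(w_2)\otimes w_1 .
\]
Apply this to the word $N_g(a\otimes w)$, which is cut either to the left or to the right of $a$. The left cuts in the first term cancel the right cuts in the second; both equal $\pr_1g(w_2)\otimes g(w_3)aw_1$. What remains is $a\otimes w-g_*(a\otimes w)$.

Finally, the operators preserve degenerate chains. For $L_m^g$, the two terms in which a given letter $e$ is multiplied by a neighbour do not depend on $g$, and they cancel as usual. For the other operators the claim is immediate. The image of $B_g^2$ is degenerate. \done

Thus $\bd_g=L_m^g+uB_g$ satisfies
\begin{equation}\label{e:square}
\bd_g^2=L^g_{m^2}+u(1-g_*).
\end{equation}
For even $x$, let $I_x$ be the term linear in $x$ of $\bd_{1-\widehat x}$:
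\begin{equation}\label{e:I}
I_x(a\otimes w)=-m\big(\widehat x(w_3)\,a\,w_1\big)\otimes w_2-u\,e\otimes\widehat x(w_2)\,a\,w_1 .
\end{equation}
Extend it to odd cochains by the rule $I_{\lambda x}=(-1)^{|\lambda|}\lambda I_x$ for scalars $\lambda$. Modulo $u$ it is the contraction $\iota_x$. When $m^2=0$, the linear term of \eqref{e:square} is the Cartan formula
\begin{equation}\label{e:cartan}
[b+uB,I_x]+I_{\delta x}=uL_x .
\end{equation}

\section{The $L_\infty$ module structure and its denominators}

\subsection{A closed formula}

Put $\td(z)=z/(1-e^{-z})$. Its coefficients in degrees less than $N$ lie in $\ZZ[1/N!]$. Below we truncate $\td$ after degree $N-1$ and the exponential after degree $N$.

\begin{proposition}\label{p:1}
Let $N!$ be invertible in $\Lambda$, and let $\n\subset\Lambda$ be a DG ideal with $\n^{N+1}=0$. Let $m$ be unital, and let $x$ be a normalized cochain of degree zero with values in $\n W$. Assume that $m^2=-ux$ and $[m,x]=0$. Then
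\[
\cD=L_m^g+u\,\td(L_x^g)B_g,\qquad g=e^{-x},
\]
has square zero. Put $\cD^\natural=(1+\frac12I_xB)\cD(1+\frac12I_xB)^{-1}$ if $N\geq2$, and $\cD^\natural=\cD$ if $N=1$. Then $\cD^\natural\equiv L_m+uB+I_x$ modulo $\n^2$.
\end{proposition}

\pf The automorphism $g$ is unital and commutes with $m$. By Lemma \ref{l:1}, $z=L_x^g$ commutes with $L_m^g$ and $B_g$. Since $z^{N+1}=0$,
\[
\cD^2=-uz+u\,\td(z)(1-e^{-z})=0 .
\]
Let $N\geq 2$ and work modulo $\n^2$. Then $\cD=\bd_1+I_x+\frac u2L_xB$, and \eqref{e:square} gives $[\bd_1,I_x]=uL_x$. Hence $[\bd_1,I_xB]=uL_xB$, and the conjugation removes the last term. \done

Let $\mathfrak h=\g_A[\epsilon,u]$. An $L_\infty$ module structure \emph{through arity $N$} is a collection of graded symmetric $K[u]$-multilinear maps
\[
\phi_n:(\mathfrak h[1])^{\otimes n}\to\mathrm{End}_{K[[u]]}(\CC(A))[1],\qquad 1\le n\le N,
\]
that satisfy the $L_\infty$ identities with at most $N$ arguments.

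\begin{definition}
A \emph{monomial} in cochains $D_1,\dots,D_n$ is a composition of operations of three kinds: rotating the entries of a chain, inserting the unit as an entry, and applying $m$ or some $D_i$ to consecutive entries. Each $D_i$ must be used exactly once. A structure is \emph{universal} if, for given arities of the arguments and given length of the chain, each coefficient of $\phi_n$ in $u$ is a $K$-linear combination of monomials, the same for all algebras over all commutative $K$-algebras.
\end{definition}

This is the kind of formula used in \cite[Section 4.2]{DTT}.

\begin{theorem}\label{t:1}
Let $K$ be a commutative ring and $N\ge1$.

(a) If $N!$ is invertible in $K$, the formula
\begin{equation}\label{e:main}
b+uB+\sum_{n}\frac1{n!}\phi_n(\lambda,\dots,\lambda)=L^g_{m+y}+u\,\td(L^g_x)B_g,
\end{equation}
where $\lambda=y+\epsilon x$ and $g=e^{-x}$, defines a universal $L_\infty$ module structure through arity $N$. One has $\phi_1(D)=L_D$ and $\phi_1(\epsilon D)\equiv\iota_D$ modulo $u$. If $K$ is a $\mathbb Q$-algebra, the untruncated formula defines a full $L_\infty$ module structure.

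(b) If $N!$ is not invertible in $K$, there is no universal structure through arity $N$ such that $\phi_1(\epsilon D)$ induces $\iota_D$ on Hochschild homology for all derivations $D$.
\end{theorem}

\noindent{\bf Proof of (a).} The $\phi_n$ are obtained from the right side of \eqref{e:main} by polarization, so they are universal. Let $\lambda\in\mathfrak h\otimes\n$ be a Maurer-Cartan element, where $\n\subset\Lambda$ and $\n^{N+1}=0$. With $m'=d_\Lambda+m+y$, the Maurer-Cartan equation says that $m'^2=-ux$ and $[m',x]=0$. By Proposition \ref{p:1}, the sum of $d_\Lambda$ and \eqref{e:main} has square zero.

Now take $X_1,\dots,X_n\in\mathfrak h$ with $n\le N$. The free DG Lie algebra on these symbols and their differentials is graded by $\mathbb N^n$. Let $\Lambda$ be dual to the part of its Chevalley-Eilenberg chain complex in squarefree multidegrees. The augmentation ideal satisfies $\n^{n+1}=0$, and there is a tautological Maurer-Cartan element $\lambda\in\mathfrak h\otimes\n$. The $L_\infty$ identity for $X_1,\dots,X_n$ is the value of the above square on $X_1\wedge\dots\wedge X_n$. \done

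\subsection{The obstruction in arity $p$}

\noindent{\bf Proof of (b).} Pass to a residue field $k$ of $K$ of characteristic $p\le N$. Let $A=k\oplus V$ with $V^2=0$, so that $\mathrm{End}(V)\subset\g_A$ is a Lie algebra of derivations. The chains with exactly $p$ entries from $V$ form two copies of $V^{\otimes p}$, namely $M_0=V^{\otimes p}$ and $M_1=e\otimes V^{\otimes p}$. Let $\tau$ be the cyclic rotation, whose sign $(-1)^{p-1}$ is $1$ in $k$, and let $\nu=1+\tau+\dots+\tau^{p-1}$. Then
\[
b=1-\tau:M_1\to M_0,\qquad \iota_{\rm id}=\tau:M_1\to M_0,\qquad B=\nu:M_0\to M_1 .
\]

A monomial with arguments in $\mathrm{End}(V)$ preserves $M_0\oplus M_1$. Each of its nonzero components is $\pm\tau^r(U_1\otimes\dots\otimes U_p)$, where the $U_j$ are words in the arguments and each argument occurs once in all. These expressions are linearly independent when $V$ is a sum of $p$ copies of the free algebra on the arguments. The symmetric group permutes them freely. Therefore an operation symmetric in $X_1,\dots,X_n$, and possibly linear in one more argument $Y$, is the polarization of a unique element of
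\[
k\langle X,Y\rangle^{\otimes p}\rtimes C_p .
\]
Here polarization means the sum over all ways to substitute $X_1,\dots,X_n$ for the $n$ occurrences of $X$. It turns products into the sums over subsets that occur in the $L_\infty$ identities.

For degree reasons, $b+uB$ and the maps $\phi(\epsilon X,\dots,\epsilon X)$ have only two components, $M_1\to M_0$ and $M_0\to uM_1$. They give series $f(X)$ and $uh(X)$, defined modulo degree $p+1$, with $f(0)=1-\tau$ and $h(0)=\nu$. The maps $\phi(Y,\epsilon X,\dots,\epsilon X)$ preserve each $M_i$. They give series $\ell_i(X,Y)$, linear in $Y$ and defined modulo degree $p$ in $X$. The identities of arity at most $p$ imply
\begin{equation}\label{e:two}
fh=\ell_0(X,X),\qquad \ell_0f-f\ell_1=\pm\,\partial f,
\end{equation}
to the same orders, where $\partial$ is the derivation with $\partial X=[Y,X]$.

Now let $V$ have basis $v_1,\dots,v_p$, with coordinate projectors $P_j$, and substitute $X=t\cdot{\rm id}$. The rotations of $v_1\otimes\dots\otimes v_p$ span a copy of $\Gamma=k[C_p]$, on which $f$ and $h$ act as elements of $\Gamma[t]/(t^{p+1})$. Write $f=1-\tau+tf_1+\cdots$. The hypothesis on $\phi_1$, applied with $\dim V=1$, says that $f_1$ has augmentation $1$. Hence $f^p=t^p$.

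By the second identity in \eqref{e:two}, the operators $\ell_0(t,P_j)$ preserve the image of $f$. So they act on $Q=\Gamma[t]/(t^p,f)$. The relabelling $v_j\mapsto v_{j+1}$ acts on $\Gamma$ as $\tau^{-1}$ and permutes these $p$ operators cyclically by conjugation. But $Q/tQ=k$, so $Q$ is a cyclic $k[t]$-module and its $k[t]$-linear endomorphisms commute. The $p$ operators therefore coincide on $Q$, and their sum $\ell_0(t,1)$ vanishes there.

Thus $\ell_0(t,1)\equiv fr$ modulo $t^p$ for some $r\in\Gamma[t]$. The first identity in \eqref{e:two} becomes $f\,(h-tr)=0$ in $\Gamma[t]/(t^{p+1})$. Multiplying by $f^{p-1}$ gives $t^p\nu=0$, which is false. \done

\section{The Gauss-Manin connection on an affine base}\label{s:affine}

Let $S\to Z$ be a smooth morphism of schemes, and let $\cA$ be a quasi-coherent sheaf of algebras over $\cO_S$. Chains and cochains are taken over $\cO_S$. Put $\Omega=\bigoplus_k\Omega^k_{S/Z}$, with $k$-forms in degree $-k$, so that $(\Omega[u],ud)$ is a DG ring.

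A \emph{connection} on $\cA$ means a connection $\nabla$ on the underlying graded module. Subtracting the multiplication by $\nabla1$, we always assume that $\nabla1=0$. \emph{Getzler's operator} is
\[
G_\nabla=b+uB+uL_\nabla-I_{[m,\nabla]}.
\]
It acts on $\Omega\otimes C_\bullet(\cA)[[u]]$ and has square zero modulo $\Omega^{\ge2}$.

\begin{definition}
A \emph{flat $u$-superconnection} is a $u$-linear operator $\cD$ of degree one on $\Omega\otimes C_\bullet(\cA)[[u]]$ such that $\cD^2=0$, $[\cD,\omega]=u\,d\omega$ for all forms $\omega$, and $\cD\equiv b+uB$ modulo $\Omega^{\ge1}$. It \emph{extends} $G_\nabla$ if $\cD\equiv G_\nabla$ modulo $\Omega^{\ge2}$.
\end{definition}

Dividing the $k$-form component of $\cD$ by $u^k$ gives a flat superconnection on the periodic cyclic complex in the sense of \cite{DTT}, with the pole orders stated in the introduction.

\begin{theorem}\label{t:2}
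Let $K$ be any commutative ring, $R$ a smooth $K$-algebra, and $A$ an algebra over $R$ with a connection $\nabla$. Then $G_\nabla$ extends to a flat $u$-superconnection.
\end{theorem}

The proof occupies the rest of this section. We replace $A$ by a model whose variation is given by commuting odd derivations. We solve the problem there by a formula without denominators, and then transfer the solution to $A$.

\subsection{A model with constant Kodaira-Spencer cochain}

Choose generators $z_1,\dots,z_n$ of $R$ and put $\omega_i=dz_i$. Let $\widehat P$ be the completion of $K[z_1,\dots,z_n]$ along the kernel of its map to $R$. The substitution $z\mapsto z+y$ defines a homomorphism $\widehat P\to R[[y_1,\dots,y_n]]$. By smoothness, $\widehat P\to R$ has a section. The composite $\eta:R\to R[[y]]$ is a ring homomorphism such that
\[
\eta(f)=f+\sum_i\xi_i(f)y_i+\cdots,\qquad \nabla_0\,\eta(f)=0,\qquad\text{where }\ \nabla_0=d-\sum_i\omega_i\frac{\partial}{\partial y_i}.
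\]
In particular, the $\xi_i$ are derivations and $df=\sum_i\xi_i(f)\omega_i$.

Adjoin exterior variables $\theta_i$ of degree $-1$, and put
\[
A'=R[[y]][\theta]\otimes_{\eta,R}A,\qquad m'=\kappa+m,\qquad \kappa=\sum_iy_i\frac{\partial}{\partial\theta_i}.
\]
We regard $A'$ as an algebra over $R$ through the constants in $R[[y]]$. Acting on the first factor, $\nabla_0$ is a flat connection on $A'$ that commutes with $m$. The odd derivations $D_i=-\partial/\partial\theta_i$ commute in the graded sense with $m'$, with $\nabla_0$ and with one another. Moreover,
\[
(m'+u\nabla_0)^2=u\xi,\qquad \xi=\sum_i\omega_iD_i .
\]

Put $L_i=L_{D_i}$ and adjoin further exterior variables $\sigma_i$ of degree $-1$. Since $\sigma_i^2=0$, the product $g=\prod_i(1+\sigma_iD_i)$ is a strict automorphism commuting with $m'+u\nabla_0$. Formula \eqref{e:square}, applied to $m'+u\nabla_0$, gives
\begin{equation}\label{e:sigma}
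\bd_g^2=u\Big(1+\sum_i\omega_iL_i-\prod_i(1+\sigma_iL_i)\Big).
\end{equation}
Expand $\bd_g$ as a polynomial in $\sigma$. Its coefficients commute in the graded sense with the $L_i$, by Lemma \ref{l:1}, and with the closed forms $\omega_i$. We may therefore substitute
\begin{equation}\label{e:subst}
\sigma_i=\omega_i\Big(1+\sum_{j<i}\omega_jL_j\Big)^{-1},
\end{equation}
because these operators anticommute and have square zero. After the substitution,
\[
1+\sigma_iL_i=\Big(1+\sum_{j\le i}\omega_jL_j\Big)\Big(1+\sum_{j<i}\omega_jL_j\Big)^{-1}.
\]
So the product in \eqref{e:sigma} telescopes and the right side vanishes. We obtain a flat $u$-superconnection $\cD'$ for $A'$.

\subsection{Transfer to $A$}

For each $i$, filter $\Omega\otimes C_\bullet(A')[[u]]$ by the total number of factors $y_i,\theta_i,\omega_i$, counted over the form and all entries of the chain. The operator $\cD'$ preserves these filtrations, since each $\partial/\partial y_i$ and each $D_i$ in it is accompanied by $\omega_i$. Let $\cM$ be the quotient by all terms in which, for some $i$, this number is at least two.

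We trivialize $\cM$ by means of $\nabla$. The map $\eta$ extends to a $K[y]$-linear automorphism of $R_1=R[y]/(y_1^2,\dots,y_n^2)$ which is the identity modulo $y$. The lowest order terms of such an automorphism are derivations. By induction on the order, it is a product of automorphisms $1+y_J\xi_J$. Here $J\subset\{1,\dots,n\}$ is nonempty, $y_J=\prod_{i\in J}y_i$, the $\xi_J$ are derivations of $R$, and $\xi_{\{i\}}=\xi_i$.

Replacing each $\xi_J$ by $\nabla_{\xi_J}$ gives a semilinear automorphism $\psi$ of $A[y]/(y_i^2)$ that fixes $1$. Then $r\otimes a\mapsto r\psi(a)$ identifies $R_1\otimes_\eta A$ with $A[y]/(y_i^2)$. Under this identification,
\begin{equation}\label{e:triv}
m\ \text{ becomes }\ m+\sum_iy_i[\nabla_{\xi_i},m]+O(y^2),\qquad \nabla_0a=\nabla a+O(y)\quad(a\in A).
\end{equation}
Consequently
\[
\cM=\bigoplus_{J\subset\{1,\dots,n\}}\Omega/(\omega_i:i\in J)\otimes_RC_J[[u]].
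\]
Here $C_J$ is the part of $C_\bullet(A\otimes_KK[y,\theta])$ in which exactly one of $y_i,\theta_i$ occurs, once, for each $i\in J$, and neither occurs for $i\notin J$. Note that $C_\emptyset=C_\bullet(A)$. Let $\mathsf i$ and $\mathsf p$ be the inclusion of and the projection onto the summand $J=\emptyset$.

Let $\cD_0$ be the $\Omega$-linear extension of the differential $b+uB$ of the tensor product algebra $A\otimes_K(K[y,\theta],\kappa)$. For $J\ne\emptyset$, let $h$ act on $C_J$ as the Lie derivative along $\theta_i\,\partial/\partial y_i$, where $i=\min J$. Put $h=0$ on $C_\emptyset$. The commutator of $\kappa$ with $\theta_i\,\partial/\partial y_i$ counts the factors $y_i$ and $\theta_i$, so
\[
[\cD_0,h]=1-\mathsf i\mathsf p,\qquad h^2=0,\qquad h\mathsf i=0,\qquad \mathsf ph=0 .
\]

Put $\Delta=\cD'-\cD_0$. A term of $\Delta$ that does not raise the degree of the form raises $|J|$. A term that raises it by $k\ge1$ lowers $|J|$ by at most $k$. Hence $\Delta$ strictly raises the finite filtration by $|J|$ plus twice the degree of the form, and $h\Delta$ is nilpotent. Under these conditions the perturbation lemma \cite{Cr} states that the finite sum
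\begin{equation}\label{e:hpl}
\cD=b+uB+\sum_{r\ge0}\mathsf p\,\Delta(-h\Delta)^r\,\mathsf i
\end{equation}
has square zero.

We have $[\Delta,\omega]=u\,d\omega$. For $r\ge1$, every summand of the commutator of $\mathsf p\Delta(h\Delta)^r\mathsf i$ with $\omega$ contains $\mathsf ph$, $h^2$ or $h\mathsf i$, and so vanishes. Thus $[\cD,\omega]=u\,d\omega$. The terms of $\Delta$ without forms raise $|J|$, so $\cD\equiv b+uB$ modulo $\Omega^{\ge1}$.

It remains to find the one-form component. By \eqref{e:triv}, the term $r=0$ contributes $uL_\nabla$. For $r\ge1$, the last $\Delta$ must carry the form and lower $|J|$ from one to zero, while all the others raise $|J|$. So only $r=1$ contributes. By \eqref{e:triv}, the relevant part of $h\Delta\mathsf i$ is $L_c$, with $c=\sum_i\theta_i[\nabla_{\xi_i},m]$.

To first order in the forms $g=1+\xi$, so $\mathsf p\Delta=-I_\xi$ on chains linear in $\theta$. In $I_\xi L_c$ the derivation $\xi$ must act on the output of $c$, and by \eqref{e:I} it does not act on the initial entry. The contribution is therefore
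\[
I_\xi L_c=I_{\xi\circ c}=-I_{[m,\nabla]}.
\]
Hence $\cD$ extends $G_\nabla$, and Theorem \ref{t:2} is proved. \done

\section{The Gauss-Manin connection on a general base}

\subsection{Derived superconnections}

Assume that $\cA$ admits connections locally. If $\nabla_a$ and $\nabla_b$ are two of them and $c=\nabla_a-\nabla_b$, then \eqref{e:cartan} gives
\[
G_{\nabla_a}=(1-I_c)\,G_{\nabla_b}\,(1+I_c)\quad\text{modulo }\Omega^{\ge2}.
\]
So the local Getzler complexes glue to a DG module $\cG(\cA)$ over $\Omega[u]/\Omega^{\ge2}$. Its sections are the collections $(\gamma_a)$ with $\gamma_a=(1-I_c)\gamma_b$.

\begin{definition}
A \emph{derived superconnection} on $\CC(\cA)$ is a DG module $\cM$ over $(\Omega[u],ud)$ with a finite filtration $\cM=F^0\supset F^1\supset\cdots$ by DG submodules, together with an isomorphism $\gr^0\cM\simeq\CC(\cA)$ in the derived category of $\cO_S[u]$-modules. We require that $\Omega^kF^j\subset F^{j+k}$ and that the maps $\Omega^k\otimes\gr^0\cM\to\gr^k\cM$ be quasi-isomorphisms.
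\end{definition}

The derived reduction of $\cM/F^2$ modulo $u$ is an extension of complexes of $\cO_S$-modules. Its class $C_\bullet(\cA)\to\Omega^1_{S/Z}\otimes C_\bullet(\cA)[2]$ is the \emph{Higgs field} of $\cM$. For $\cG(\cA)$ this class is the contraction with the Kodaira-Spencer class. We say that $\cM$ is of \emph{Gauss-Manin type} if it has the same Higgs field as $\cG(\cA)$. A flat $u$-superconnection extending $G_\nabla$ is an example.

\begin{theorem}\label{t:3}
Let $S\to Z$ be smooth of relative dimension at most $d$, with $d!$ invertible on $Z$. If $\cA$ has a global connection $\nabla$, then $G_\nabla$ extends to a flat $u$-superconnection. If $\cA$ admits connections locally, then $\CC(\cA)$ has a derived superconnection $\cM$ with $\cM/F^2\simeq\cG(\cA)$.
\end{theorem}

\pf For the first statement, take $\cD^\natural$ from Proposition \ref{p:1}, applied with $\Lambda=\Omega[u]$, $\n=\Omega^{\ge1}[u]$, the cochain $m+u\nabla$, and $x=-[m,\nabla]-u\nabla^2$. The identity $[m+u\nabla,x]=0$ holds because $u$ is not a zero divisor.

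For the second, choose an open cover $(U_a)$ with connections $\nabla_a$. For a finite nonempty set $\alpha$ of indices, let $U_\alpha$ be the intersection. Consider polynomial forms over $\ZZ[1/d!]$ on the simplex with barycentric coordinates $t_a$, $a\in\alpha$, and with differential $d_t$. Let $\mathcal P_\alpha^{k}$ be the span of the products of at most $k$ factors $t_a$ or $dt_a$. For $k\le d$, the Euler field centred at a vertex contracts this complex onto the constants. On $U_\alpha$ put
\[
\Lambda_\alpha=\bigoplus_k\Omega^k\otimes\mathcal P_\alpha^{k}[u],\qquad
\nabla_\alpha=\sum_at_a\nabla_a,\qquad m_\alpha=m+u\nabla_\alpha+d_t .
\]
Then $m_\alpha^2=-ux_\alpha$, where
\[
x_\alpha=-[m,\nabla_\alpha]-u\nabla_\alpha^2-\sum_adt_a\,\nabla_a
\]
has coefficients in the ideal $k\ge1$ of $\Lambda_\alpha$.

The operator $\cD^\natural$ of Proposition \ref{p:1} makes $\cM_\alpha=\Lambda_\alpha\otimes C_\bullet(\cA)[[u]]$ a DG module. It is filtered by $k$, with graded pieces $\Omega^k\otimes\mathcal P_\alpha^k\otimes\CC(\cA)$. So it is a derived superconnection on $U_\alpha$. Restrictions to faces of the simplex are filtered quasi-isomorphisms and are compatible with one another. Let $j_\alpha:U_\alpha\to S$ be the inclusion, and let $\cM$ be the total complex of
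\[
\cdots\to\bigoplus_{|\alpha|=2}j_{\alpha!}\cM_\alpha\to\bigoplus_{|\alpha|=1}j_{\alpha!}\cM_\alpha .
\]
Then $\gr^0\cM$ is the standard resolution of $\CC(\cA)$ attached to the cover, and $\cM$ is a derived superconnection.

Modulo $F^2$, the differential of $\cM_\alpha$ is
\[
\sum_at_aG_{\nabla_a}+d_t+\sum_adt_a\,I_{\nabla_a-\nabla_b}
\]
for any $b\in\alpha$. Hence $(\gamma_a)\mapsto\sum_at_a\gamma_a$ is a chain map $\cG(\cA)\to\cM_\alpha/F^2$ over $U_\alpha$. It is a filtered quasi-isomorphism compatible with faces, and this gives $\cM/F^2\simeq\cG(\cA)$. \done

\subsection{A counterexample in relative dimension $p$}

\begin{theorem}\label{t:4}
For every prime $p$ there are a smooth quasi-projective $\ZZ$-scheme $Z$ and a bundle $\cA$ of graded associative algebras of rank $2p$ on $S=\PP^p\times Z$ with the following properties, all relative to $Z$.

(a) The complex $\CC(\cA)$ has no derived superconnection.

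(b) After base change to a field $k$ of characteristic $p$, it has no derived superconnection of Gauss-Manin type.

(c) Over such a field, $\cA$ is quasi-isomorphic to a DG algebra with a global flat connection $\nabla$ for which $G_\nabla$ does not extend to a flat $u$-superconnection.
\end{theorem}

\pf \emph{The example.} Let $\Gamma=\ZZ[C_p]$, and let $\widetilde Z$ be the complement of the fixed locus of $C_p$ in $\PP(\Gamma^{\oplus4})$. In each fibre over $\mathrm{Spec}\,\ZZ$ the fixed locus has codimension $4p-4\ge4$. Therefore
\begin{equation}\label{e:van}
H^0(\widetilde Z,\cO)=\ZZ,\qquad H^1(\widetilde Z,\cO)=H^2(\widetilde Z,\cO)=0,
\end{equation}
and the same holds over any field. The action on $\widetilde Z$ is free. Let $\pi:\widetilde Z\to Z$ be the quotient, and put $\mathcal F=\pi_*\cO$.

Let $A=A_0\oplus V$, $A_0=\ZZ^p$, be the path algebra of the cyclic quiver with $p$ vertices, modulo paths of length two. Place the span $V$ of the arrows in degree $1-2r$. The generator $\rho$ of $C_p$ acts by rotating the quiver, and $\mathbb G_m$ acts by scaling $V$, with infinitesimal generator $E$. Let $\cA$ be the twist of $A$ by the torsors $\widetilde Z$ and $\cO(1)$.

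Since $A_0$ is separable, the projection of $C_\bullet(A)$ to the normalized complex relative to $A_0$ is a quasi-isomorphism \cite[1.2.13]{L}. It is equivariant and commutes with $B$ and $\iota_E$. The relative complex is the sum of $A_0$ and, for each $a\ge1$, a complex $\Gamma\xrightarrow{1-\tau}\Gamma$ spanned by the closed paths of length $pa$. That summand lies in degrees $-2rpa$ and $1-2rpa$. For $a=1$ we have $B=\nu$, $\iota_E=\tau$ and $\rho=\tau^{\pm1}$, as in the proof of Theorem \ref{t:1}(b). The corresponding summand of $C_\bullet(\cA)$ is
\[
M=\cO(p)\boxtimes(\mathcal F\xrightarrow{1-\tau}\mathcal F).
\]
We shift degrees so that $M$ lies in degrees $-1$ and $0$. The dimension of $S$ does not depend on $r$. We can thus fix $r$ so large that the other summands contribute nothing to the cohomology groups, cohomology sheaves and morphisms considered below.

Let $t=c_1(\cO(1))\in H^1(\PP^p,\Omega^1)$. We have $R\mathrm{Hom}_Z(\mathcal F,\mathcal F)=\Gamma\otimes R\Gamma(\widetilde Z,\cO)$, so \eqref{e:van} gives
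\[
\mathrm{Hom}(M,\Omega^1\otimes M[2])=t\cdot\Gamma/(1-\tau)=\ZZ\,t .
\]
The generator is $t$ times the identity map from $M^{-1}$ to $M^0$. Thus any Higgs field restricts on $M$ to $ct$ for a scalar $c$, and likewise over a field. Local trivializations of $\cO(1)$ give connections on $\cA$ that commute with $m$. Their differences are a \v{C}ech cocycle for $t$, multiplied by $E$. Hence $c=\pm1$ for $\cG(\cA)$.

Let $\cM$ be a derived superconnection. After passing to a resolution, we may assume that its graded pieces are flat over $\ZZ[u]$, respectively $k[u]$. Reductions modulo $u$ and $p$ can then be taken literally.

\smallskip
\emph{Over $k$, one has $c=0$.} The bundle $\cO(-p)$ has a canonical flat connection. Tensor $\cM$ with it and pull back to $\PP^p\times\widetilde Z$. Call the result $\cN$, and put $\overline\cN=\cN/u$. By \eqref{e:van}, for $0\le j\le p$ and $-2\le i\le1$,
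\[
\HH^i(\gr^j\overline\cN)=t^j\,H^i\big(\Gamma_k\xrightarrow{1-\tau}\Gamma_k\big),\qquad\Gamma_k=k[C_p].
\]
This group is one-dimensional for $i=-1,0$ and zero for $i=-2,1$. In particular $\HH^1(F^j\overline\cN)=0$ for all $j$, so $\HH^0(F^j\overline\cN)\to\HH^0(\gr^j\overline\cN)$ is onto.

The module $\cN/u^2$ defines a Bockstein map $\HH^0\to\HH^{-1}$ compatible with the filtration. On $\gr^j$ it is induced by $B=\nu$, so it is bijective there. Hence $\HH^{-1}(F^j\overline\cN)\to\HH^{-1}(\gr^j\overline\cN)$ is also onto, and the sequences
\[
0\to\HH^0(F^{j+1}\overline\cN)\to\HH^0(F^j\overline\cN)\to k\,t^j\to0
\]
are exact. Since $\overline\cN$ is a DG module over $(\Omega,0)$, the class $t$ acts on $H=\HH^0(\overline\cN)$. The sequences show that $H$ is free of rank one over $k[t]/(t^{p+1})$.

The deck transformation $\rho$ commutes with $t$. So it acts on $H$ by multiplication by some $\varrho(t)$ with $\varrho^p=1$. On the other hand, the Higgs field computes
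\[
H/t^2H=\HH^0(\overline\cN/F^2)=\Gamma_k[t]/(t^2,\ 1-\tau\pm ct),
\]
with $\rho$ acting as $\tau^{\pm1}$. Thus $\varrho=1\pm ct+\cdots$ and $1=\varrho^p=1\pm c^pt^p$. This forces $c=0$ and proves (b).

\smallskip
\emph{Over $\ZZ$, one has $c=\pm1$.} Put $\mathcal L=\mathcal H^0(M)\cong\cO(p)$. The operator $B$ identifies $\mathcal L$ with $\mathcal H^{-1}(M)$. With $\overline\cM=\cM/u$, we have $\mathcal H^0(\overline\cM/F^2)=\mathcal L$ and an exact sequence
\[
0\to\Omega^1\otimes\mathcal L\to\mathcal H^{-1}(\overline\cM/F^2)\to\mathcal L\to0 .
\]
We compute its class in $H^1(S,\Omega^1_{S/Z})=\ZZ\,t$ in two ways. It is induced by the Higgs field, and $\nu$ has augmentation $p$, so it equals $\pm pc\,t$. Next, the Bockstein map $\beta:\mathcal L\to\mathcal H^{-1}(\overline\cM/F^2)$ lifts the identity of $\mathcal L$ and satisfies
\[
\beta(\varphi s)=\varphi\,\beta(s)+d\varphi\otimes s
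\]
for functions $\varphi$. So the sequence is the first jet sequence of $\mathcal L$, whose class is $\pm p\,t$. Hence $c=\pm1$. Reducing $\cM$ modulo $p$ contradicts the previous step, and this proves (a).

\smallskip
\emph{A model with a global connection.} Over $k$, every quasi-coherent sheaf on $S$ is a quotient of a sum of $p$-th powers of line bundles. By adjoining generators successively, we obtain a surjective quasi-isomorphism $\widetilde\cA\to\cA$, where $\widetilde\cA$ is the tensor algebra on such a sum, placed in nonpositive degrees. The canonical connections on $p$-th powers give a global flat connection $\nabla$ on $\widetilde\cA$.

Locally, connections on $\cA$ lift to $\widetilde\cA$. So there is a filtered quasi-isomorphism $\cG(\widetilde\cA)\to\cG(\cA)$. A flat $u$-superconnection extending $G_\nabla$ would therefore be a derived superconnection of Gauss-Manin type on $\CC(\cA)$. This contradicts (b) and proves (c). \done

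Theorem \ref{t:3} and Theorem \ref{t:4}(b), applied to a residue field of $K$, give the exact range.

\begin{corollary}
Let $K$ be a commutative ring and $d\ge1$. The following are equivalent.

(i) The integer $d!$ is invertible in $K$.

(ii) For every smooth morphism $S\to Z$ of $K$-schemes of relative dimension at most $d$, and every algebra $\cA$ on $S$ that admits connections locally, $\CC(\cA)$ has a derived superconnection of Gauss-Manin type.
\end{corollary}

\end{document}
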